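# Global Amplitude Death of Non-Identical Delay Coupled Limit Cycle Oscillators near Hopf Bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the amplitude death regions given by linear stability analysis are regions in which every initial state decays. The oscillators may have arbitrary frequencies, a shear $b$ and an arbitrary coupling delay, and the network may be weighted and directed. If the coupling satisfies $K\ge 1+200(1+b^2)h$, where $h$ is a mean hitting time of the network, we prove that the origin is globally asymptotically stable exactly when no characteristic root has positive real part. For all-to-all coupling $h\le4$, so the threshold is independent of the number of oscillators. The result also holds in the thermodynamic limit. Explicit examples show that neither the order $h$ nor the order $b^2$ can be lowered. For two shear-free oscillators and every $K>1$, the number of phase locked states equals the number of unstable roots of the origin. Just below $K=1$, stable death and stable locking can coexist.

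## I. Introduction

Coupling can bring a set of self-sustained oscillators to rest. This amplitude death was analyzed for two oscillators by Aronson, Ermentrout and Kopell [1], and for large populations by Ermentrout [2] and by Mirollo and Strogatz [3]. In those models it requires a spread of frequencies. Ramana Reddy, Sen and Johnston [4,5] discovered that a delay in the coupling removes this requirement. They computed the death regions for two oscillators, for $N$ identical globally coupled oscillators, and in the thermodynamic limit. Later work has covered distributed delays [6], general networks [7] and many other forms of coupling [8].

These regions are found by linearizing at the origin. They show that small oscillations decay, but not that an oscillation already in progress will stop. Much less is known about the second question. Without delay, Ref. [1] describes the shear-free pair completely, and Millán *et al.* [9] obtain rigorous results for heterogeneous oscillators. With delay, Atay [10] proved sufficient conditions for death in large domains by averaging. His method needs coupling and nonlinearity that are small compared with the frequencies, and it is not uniform in the parameters. We know of no result that identifies the exact global death region when both delay and frequency mismatch are present.

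Our aim is to supply such a result. We prove that above an explicit coupling threshold the linear death region, together with its marginal boundary, is exactly the region of global asymptotic stability. The threshold does not depend on the delay or on the frequencies. Since $K$ is measured in units of the growth rate of a single oscillator, the theorem applies whenever the oscillators are close enough to their Hopf bifurcation. We also show that some threshold is necessary, even in the models of Refs. [2,3,5].

The proof uses the idea of frequency domain multipliers, due to Popov and to Zames and Falb [11], and the splitting of Markov chains, due to Nummelin and to Athreya and Ney [12]. Our multiplier is the derivative of a scalar characteristic function. We control its action on the cubic term by a quantitative form of Hölder's inequality.

Section II treats two oscillators. Section III states and proves the main theorem for $N$ oscillators and for the thermodynamic limit. Section IV summarizes the results and lists what remains open. The stability of two locked solutions is checked in the Appendix.

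## II. Two delay coupled oscillators

### A. Model equations

We consider

$$\dot Z_j=\big(1+i\omega_j-(1+ib)|Z_j|^2\big)Z_j+K\,[Z_k(t-\tau)-Z_j(t)],\qquad \{j,k\}=\{1,2\}.\tag{1}$$

For $b=0$ this is the model of Ref. [5]. The characteristic equation of the origin does not involve $b$:

$$x_1x_2=K^2e^{-2\lambda\tau},\qquad x_j=\lambda+K-1-i\omega_j .\tag{2}$$

A *phase locked state* is a nonzero solution $Z_j=\zeta_je^{i\Omega t}$. States that differ by a common phase are counted as one.

### B. Amplitude death

The theorem of Section III gives the following for Eq. (1). *If $K\ge1+400(1+b^2)$, then for all $\omega_1,\omega_2,\tau$ the origin is globally asymptotically stable if and only if Eq. (2) has no root with $\operatorname{Re}\lambda>0$.* The growth of this threshold with shear cannot be avoided.

**Proposition 1.** *Let $b\ge6$, $2\le K\le b^2/18$, $\omega_1=\omega_2=5b$ and $\tau=\pi/(2b)$. Then the origin is exponentially stable, and so is the orbit of the locked state $Z_1=Z_2=e^{4ibt}$.*

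*Proof.* The locked state solves Eq. (1) because $4b\tau=2\pi$. Its stability is shown in the Appendix.

Suppose that $\lambda=5ib+v$ solves Eq. (2) with $\operatorname{Re}v\ge0$. Then $v+K-1=\pm iKe^{-v\tau}$, so $|v+K-1|\le K$. This gives

$$|\operatorname{Im}v|\le\sqrt{2K-1}<b/3,\qquad |\arg(v+K-1)|\le\cos^{-1}(1-1/K)\le\pi/3 .$$

But $\pm iKe^{-v\tau}$ has argument $\pm\pi/2-\tau\operatorname{Im}v$, whose modulus exceeds $\pi/3$. This is a contradiction. ∎

### C. Frequency locking

In this subsection $b=0$. We first show that locked states are excluded from the death region for all $K>1$.

**Proposition 2.** *For $K>1$ and any $\omega_1,\omega_2,\tau$, the number of phase locked states equals the number of roots of Eq. (2) with $\operatorname{Re}\lambda>0$.*

*Proof.* Put $p_j=|\zeta_j|^2$ and $y_j=K-1+p_j+i(\Omega-\omega_j)$. The locking equations $y_j\zeta_j=Ke^{-i\Omega\tau}\zeta_k$ imply

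$$p_1|y_1|=p_2|y_2|=:s>0,\qquad y_1y_2e^{2i\Omega\tau}=K^2 .$$

For given $(\Omega,s)$ the first condition determines $p_1$ and $p_2$ uniquely. If the second also holds, then $\zeta_1=\sqrt{p_1}$ and $\zeta_2=y_1\zeta_1e^{i\Omega\tau}/K$ form a locked state. Locked states therefore correspond to solutions with $s>0$ of

$$\Phi:=2\Omega\tau+\arg y_1+\arg y_2\in2\pi\mathbb Z,\qquad P:=\log|y_1y_2|=2\log K .$$

Write $g_j=1/|y_j|$, $g_jy_j=c_j+in_j$ with $c_j>0$, $k_j=sg_j^2$, $e_j=1/(1+k_jc_j)$ and $\ell=\log s$. Differentiating $p_j|y_j|=s$ gives

$$d\log|y_j|=e_j(k_jc_j\,d\ell+g_jn_j\,d\Omega),\qquad d\arg y_j=e_j\big(g_j(c_j+k_j)\,d\Omega-k_jn_j\,d\ell\big).$$

Thus $\Phi_\Omega>0$. Each level set $\Phi=2\pi n$ is a curve $\Omega_n(s)$, $s\ge0$; for $\tau=0$ only $n=0$ occurs. Along this curve

$$\Phi_\Omega\frac{dP}{d\ell}=P_\ell\Phi_\Omega-P_\Omega\Phi_\ell=2\tau P_\ell+s\sum_{j,l}e_je_lg_j^2g_l\,[c_j(c_l+k_l)+n_jn_l].$$

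The diagonal terms of the sum equal $e_jg_j^3\ge e_1e_2g_j^3$. In the other two terms the bracket exceeds $-1$. The sum therefore exceeds $e_1e_2(g_1+g_2)(g_1-g_2)^2\ge0$, and $P$ increases strictly with $s$. Also $P\ge\log s$, since $|y_j|\ge p_j$. So the $n$th curve carries one locked state if $P<2\log K$ at $s=0$, and none otherwise.

Now let $F(\lambda)=\log x_1+\log x_2+2\lambda\tau$. For $\operatorname{Re}\lambda\ge0$ we have $\operatorname{Re}F'>0$. Each level set $\operatorname{Im}F=2\pi n$ is thus a graph over $\operatorname{Re}\lambda$. Along it $\operatorname{Re}F$ increases to infinity, at the rate $|F'|^2/\operatorname{Re}F'$. It starts at $\lambda=i\Omega_n(0)$, where $\operatorname{Re}F=P$. So it carries one unstable root under the same condition, and none otherwise. ∎

The bound $K>1$ cannot be lowered.

**Proposition 3.** *Let $\tau=1/2$, $K=1-\alpha$ and $\omega_{1,2}=4\pi\pm\delta$, where $\delta=\sqrt{K^2-\sigma^2}$ and $0<\sigma<\alpha$. If $\alpha$ is small enough, the origin and the orbit of a locked state are both exponentially stable.*

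*Proof.* In the frame rotating at frequency $4\pi$, Eq. (2) becomes

$$(\lambda-\alpha)^2+\delta^2-K^2e^{-\lambda}=0 .\tag{3}$$

As $\alpha\to0$ the left side tends to

$$G_0(\lambda)=\lambda^2+1-e^{-\lambda}=\lambda\Big(\lambda+\int_0^1e^{-\lambda t}dt\Big).$$

A zero of the second factor with $\operatorname{Re}\lambda\ge0$ would have $|\lambda|\le1$. The factor would then have positive real part, so there is no such zero. Hence the only zero of $G_0$ in the closed right half plane is $\lambda=0$, and $G_0'(0)=1$.

The roots of Eq. (3) in that half plane are uniformly bounded. By Hurwitz's theorem, for small $\alpha$ all roots lie in the open left half plane, except possibly for one simple real root near zero. The left side of Eq. (3) is increasing there and equals $\alpha^2-\sigma^2>0$ at $\lambda=0$. So this root is negative too.

Substitution shows that

$$Z_{1,2}=r\,e^{4\pi it\pm i\chi/2},\qquad r^2=\alpha+\sigma,\qquad Ke^{-i\chi}=\sigma-i\delta\tag{4}$$

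is a locked state. Its stability is shown in the Appendix. ∎

Here the origin is stabilized by delayed positive feedback, a mechanism known in control theory [13]. Replacing $\sigma$ by $-\sigma$ in Eq. (4) gives a second locked state, which shrinks to the origin as $\sigma\uparrow\alpha$. This branch lies on the side where the origin is stable. The supercritical transition reported in Ref. [5] is therefore not the only possibility.

## III. Assembly of N delay coupled oscillators

### A. Model equations

Let $A$ be a nonnegative matrix with unit row sums. We study

$$\dot Z_j=\big(1+i\omega_j-(1+ib)|Z_j|^2\big)Z_j+K\sum_kA_{jk}[Z_k(t-\tau)-Z_j(t)],\tag{5}$$

whose characteristic equation at the origin is

$$\det\big[\operatorname{diag}(\lambda+K-1-i\omega_j)-Ke^{-\lambda\tau}A\big]=0 .\tag{6}$$

We call $h$ a *renewal bound* for $A$ if there are a nonnegative matrix $B$, a nonnegative vector $u$ and a probability vector $\nu$ such that

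$$A=B+u\nu^{T},\qquad q:=\sum_{n\ge0}B^n\mathbf 1\le h\mathbf 1 .\tag{7}$$

Three cases are of interest.

1. **Any strongly connected network.** Take $\nu$ concentrated at one node $k$, and let $u$ be the $k$th column of $A$. Then $q_j$ is the mean number of steps ($\ge1$) that the random walk $A$ needs to reach $k$ from $j$.
2. **Mean field coupling,** $A_{jk}=1/N$. Here $B=0$ and $h=1$.
3. **The array of Ref. [5].** Here $A_{jk}=1/(N-1)$ for $j\ne k$, and $K=K'(1-1/N)$ in the notation of that paper. Choose a set of $N_1=\lfloor N/2\rfloor$ nodes. Let $u_j=(N-N_1)/(N-1)$ on this set and $u_j=0$ off it, and let $\nu$ be uniform on the complement. Solving $q=\mathbf 1+Bq$ gives $\max_jq_j=N(N-1)/[N_1(N-N_1)]$. So $h=2$ for $N=2$, and $h=4$ serves for every $N$.

### B. Global amplitude death for arbitrary frequencies

**Theorem.** *Let $h$ be a renewal bound for $A$, and let*

$$K\ge1+200\,(1+b^2)\,h .\tag{8}$$

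*Then, for all frequencies $\omega_j$ and every $\tau\ge0$, the origin of Eq. (5) is globally asymptotically stable if and only if Eq. (6) has no root with $\operatorname{Re}\lambda>0$.*

For the shear-free models of Ref. [5] the condition is met when $K\ge401$ for the pair, $K\ge801$ for any $N$, and $K\ge201$ in the thermodynamic limit (Section III F). Death boundaries do occur in this range. By the formulas of Ref. [5], the first death island of a pair with large frequency $\omega$ extends to $K\approx\omega^2/2$.

Necessity is the principle of linearized instability. If a map of a Banach space equals $\mathcal Lx+O(\|x\|^p)$ with $p>1$, and $\mathcal L$ has spectral radius above one, then $0$ is unstable [14]. This applies to the time-one map of Eq. (5). From now on we assume that there is no root with $\operatorname{Re}\lambda>0$, and we prove sufficiency.

### C. Reduction to an order parameter

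Rescale time by $K-1$ and put $Z_j=\sqrt{K-1}\,z_j$. Keeping the names $\omega_j$ and $\tau$ for the rescaled quantities, we get

$$\dot z_j=(-1+i\omega_j)z_j-c\,\varphi(z_j)+\kappa\,(Az)_j(t-\tau).\tag{9}$$

Here $\varphi(z)=|z|^2z$, $c=1+ib$, $\kappa=1+\varepsilon$ and $\varepsilon=1/(K-1)$. Set

$$\beta=|c|,\qquad\theta=\varepsilon h,\qquad\rho=\frac1{1-\theta},\qquad\eta=\kappa\varepsilon .$$

Condition (8) says that $\beta^2\theta\le1/200$. In particular $\rho\kappa\le1.011$ and $\rho^2\kappa\le1.016$.

We have $\frac{d}{dt}|z_j|\le-|z_j|-|z_j|^3+\kappa\max_k|z_k(t-\tau)|$. By comparison, solutions are bounded and $\limsup\max_j|z_j|^2\le\varepsilon$. Moreover the ball $\max_j|z_j|^2\le\eta$ is invariant. It is therefore enough to study solutions in this ball.

**The order parameter.** Let $Y=\nu^Tz$. Since $Bq=q-\mathbf 1$, we have $\kappa Bq\le\gamma q$ with $\gamma=\kappa(1-1/h)<1$. Hence $\mathcal N=\max_j|z_j|/q_j$ satisfies

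$$\mathcal N(t)\le e^{-t}\mathcal N(0)+\int_0^te^{-(t-t')}\big[\gamma\mathcal N(t'-\tau)+\kappa|Y(t'-\tau)|\big]dt' .\tag{10}$$

So $z\to0$ if $Y\to0$. Likewise $z$ stays small if $Y$ and the initial data are small.

The series $G=\sum_n(\kappa B)^n$ converges. Using $(I-\kappa B)q\ge(1-\theta)\mathbf 1$ and $u=(I-B)\mathbf 1$, we find

$$G\mathbf 1\le\rho h\mathbf 1,\qquad r:=\kappa Gu=\mathbf 1+\varepsilon G\mathbf 1,\qquad1\le r_j\le\rho .\tag{11}$$

**Walks.** A *walk* consists of nodes $j_1,\dots,j_n$ and times $t_1,\dots,t_n>0$. Put $T=\sum_lt_l$ and $\Theta=\sum_l\omega_{j_l}t_l$, and give the walk the weight

$$\kappa^{n-1}B_{j_1j_2}\cdots B_{j_{n-1}j_n}\,e^{-T}dt_1\cdots dt_n .$$

We use two kinds of measure on walks.

- The *open* measure $\mu^o$ has the extra factor $\nu_{j_1}$. Its walks have lag $S=(n-1)\tau+T$. Its mass is $M=\nu^TG\mathbf 1$.
- The *closed* measure $\mu_j$ requires $j_1=j$ and has the extra factor $\kappa u_{j_n}$. Its walks have lag $S=n\tau+T$. Its mass is $r_j$. We write $\mu=\sum_j\nu_j\mu_j$, which has mass $1+\varepsilon M$.

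Each walk defines an operator $(Ux)(t)=e^{i\Theta}x(t-S)$. It is an isometry of every $L^p(\mathbb R)$ and commutes with $\varphi$.

An open walk ending at $j$ can be joined to a closed walk starting at $j$, with the two times spent at $j$ added. The operators $U$ then multiply. Since $\int_0^te^{-t'}e^{-(t-t')}dt'=te^{-t}$, the joined walks carry the measure $T\,d\mu$.

By Eq. (11),

$$\int n\,d\mu=\nu^TGr\ge M,\qquad\int n(n+1)\,d\mu=2\nu^TG^2r\le2\rho^2hM .$$

For fixed $n$, the variable $T$ has mean $n$ and variance $n$. With $m_k=\int S^kd\mu$, we get $m_1\ge(1+\tau)M$ and $m_2\le2\rho^2hM(1+\tau)^2$. Therefore

$$\frac{m_2}{m_1^2}\le\Lambda,\qquad\frac1{M^2}\int T^2d\mu\le\Lambda,\qquad\Lambda:=\frac{2\rho^2h}{M}.\tag{12}$$

The delay has dropped out of these ratios. This is why the threshold does not depend on it.

**The characteristic function.** Let $Q=\operatorname{diag}\big(\kappa e^{-\lambda\tau}/(\lambda+1-i\omega_j)\big)$. For $\operatorname{Re}\lambda\ge0$ the matrix $I-QB$ is invertible, and $\det(I-QA)=f(\lambda)\det(I-QB)$, where

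$$f(\lambda)=1-\nu^T(I-QB)^{-1}Qu=1-\int e^{-\lambda S+i\Theta}d\mu .\tag{13}$$

Our assumption is thus that $f$ has no zero with $\operatorname{Re}\lambda>0$.

**Truncation.** Take a solution in the ball and a time $t_*\ge\tau$, and replace $z$ by zero outside $[0,t_*]$. The truncated function satisfies Eq. (9) on $\mathbb R$ with an extra forcing. In terms of the original solution, this forcing is

$$z_j(0)\delta_0-z_j(t_*)\delta_{t_*}+\kappa\big(1_{[0,\tau]}-1_{[t_*,t_*+\tau]}\big)(Az)_j(t-\tau).$$

Its total variation is at most

$$R=(1+\kappa\tau)\Big(\sup_{[-\tau,0]}\max_j|z_j|+\sup_{[t_*-\tau,t_*]}\max_j|z_j|\Big).$$

Convolution with $e^{(-1+i\omega_j)t}1_{t>0}$ turns the forcing into a function whose $L^p$ norms are all at most $R$.

For the truncated functions put $L=\|Y\|_4$ and $m=\max_j\|z_j\|_4$. Write Eq. (9) in integral form, insert $A=B+u\nu^T$, and sum the Neumann series in $B$. Since $\|\varphi(z_j)\|_4\le\eta m$, we obtain

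$$z_j=\int UY\,d\mu_j+\xi_j,\qquad\|\xi_j\|_4\le\rho h(\beta\eta m+R).\tag{14}$$

Applying $\nu^T$ to the same series gives a scalar equation:

$$Y-\int UY\,d\mu=-c\Psi+e,\qquad\Psi=\int\varphi(Uz_{j_n})\,d\mu^o,\qquad\|e\|_p\le MR .\tag{15}$$

### D. Two inequalities

The first inequality is the only place where linear stability is used.

**Lemma 1.** *On the imaginary axis, $\operatorname{Re}(f'\bar f)\ge-5(m_2/m_1)|f|^2$.*

*Proof.* Fix $\lambda_0$ on the axis with $f(\lambda_0)\neq0$, and evaluate $f$ and $f'$ there.

*Case $|f'|\ge\frac25m_1$.* Put $v_0=-f/f'$ and $d=\operatorname{Re}v_0$. If $d\le0$ there is nothing to prove, so let $d>0$. In the closed right half plane $|f''|\le m_2$. On a circle $|v-v_0|=d'<d$ this gives

$$|f(\lambda_0+v)-f'\cdot(v-v_0)|\le\tfrac12m_2|v|^2\le2m_2|v_0|^2 .$$

If $|f'|d'>2m_2|v_0|^2$, Rouché's theorem would give a zero of $f$ in the open right half plane. Hence $|f'|d\le2m_2|v_0|^2$, and

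$$-\operatorname{Re}(f'/f)=d/|v_0|^2\le2m_2/|f'|\le5m_2/m_1 .$$

*Case $|f'|<\frac25m_1$.* Let $\vartheta=\Theta-S\operatorname{Im}\lambda_0$. Then $\int(1-\cos\vartheta)\,d\mu=\varepsilon M+\operatorname{Re}f$. By the Cauchy–Schwarz inequality,

$$\tfrac35m_1<m_1-\operatorname{Re}f'=\int S(1-\cos\vartheta)\,d\mu\le\sqrt{2m_2(\varepsilon M+|f|)} .$$

By Eq. (12), $\varepsilon Mm_2/m_1^2\le2\rho^2\theta<1/10$. It follows that $|f|>\frac2{25}m_1^2/m_2$, and so $|f'/f|<5m_2/m_1$. ∎

The second inequality concerns the cubic term. Write $\langle x,y\rangle=\int x\bar y\,dt$. For $L>0$ define the *defect*

$$D(U)=1-L^{-4}\operatorname{Re}\langle UY,\varphi(Y)\rangle ,$$

which is nonnegative by Hölder's inequality.

**Lemma 2.** (a) $\big|L^{-4}\langle UY,\varphi(Y)\rangle-1\big|\le\sqrt{2D(U)}$.

(b) *If $x=\mathbb E\,UY$ is an average over any probability measure on the operators $U$, then $\|\varphi(x)-\varphi(Y)\|_{4/3}\le3L^3\,\mathbb E\sqrt{2D(U)}$.*

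*Proof.* By homogeneity let $L=1$. Part (a) holds because $|1-w|^2\le2(1-\operatorname{Re}w)$ whenever $|w|\le1$.

For (b), put $y=UY$. Expanding the squares and using $\|y\|_4=1$ gives

$$D(U)=\tfrac14\big\||y|^2-|Y|^2\big\|_2^2+\tfrac12\big\||Y|(y-Y)\big\|_2^2 .$$

Write $\varphi(x)-\varphi(Y)=|Y|^2(x-Y)+(|x|^2-|Y|^2)x$. The first term has $L^{4/3}$ norm at most $\||Y|(x-Y)\|_2\le\mathbb E\sqrt{2D}$. For the second, convexity gives

$$-2\,\mathbb E\,|Y||y-Y|\le|x|^2-|Y|^2\le\mathbb E\,(|y|^2-|Y|^2).$$

Hence

$$\big\||x|^2-|Y|^2\big\|_2\le\mathbb E\Big(\big\||y|^2-|Y|^2\big\|_2^2+4\big\||Y|(y-Y)\big\|_2^2\Big)^{1/2}\le2\,\mathbb E\sqrt{2D}.$$

Since $\|x\|_4\le1$, part (b) follows by Hölder's inequality. ∎

### E. Proof of global stability

**Lemma 3.** *There is no sequence of truncated solutions in the ball along which $L$ stays bounded away from zero and $R/L\to0$.*

*Proof.* Suppose there is one. The symbol $o(\cdot)$ refers to this sequence, with the model parameters fixed, and we discard finitely many terms when necessary. Note that $R$ is bounded.

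*Step 1: each oscillator follows the order parameter.* We have $\rho h\beta\eta=\rho\kappa\beta\theta\le1.011/200$. Equation (14) therefore gives $m\le1.02L$. Let $Y_j=r_j^{-1}\int UY\,d\mu_j$. Then

$$\|z_j-Y_j\|_4\le\rho\theta L+\|\xi_j\|_4\le2.1\,\beta\theta L .$$

Using $|\varphi(x)-\varphi(y)|\le(|x|^2+|x||y|+|y|^2)|x-y|$, we get

$$\|\varphi(z_j)-\varphi(Y_j)\|_{4/3}\le7\beta\theta L^3 .\tag{16}$$

*Step 2: the defect is small.* Define

$$\mathcal D=\int D\,d\mu,\qquad\Gamma=\beta\sqrt{2\Lambda\mathcal D},\qquad X=\beta L^{-3}\big\|\Psi/M-\varphi(Y)\big\|_{4/3}.$$

In $\Psi$, replace $z_{j_n}$ by $Y_{j_n}$ at the cost given by Eq. (16). Apply Lemma 2(b) to $UY_{j_n}$, and use $r_j\ge1$ and the joining rule for walks. With the Cauchy–Schwarz inequality and Eq. (12), this gives

$$X\le7\beta^2\theta+\frac{3\beta}{M}\int T\sqrt{2D}\,d\mu\le0.035+3\Gamma .\tag{17}$$

Next pair Eq. (15) with $\varphi(Y)$ and take real parts:

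$$L^4(\mathcal D-\varepsilon M)=-\operatorname{Re}\langle c\Psi,\varphi(Y)\rangle+o(L^4).$$

We have $\operatorname{Re}\langle c\varphi(Y),\varphi(Y)\rangle=\|\varphi(Y)\|_2^2\ge0$ and $\|\varphi(Y)\|_4\le\eta L$. Hence $\mathcal D\le\eta M(1+X)+o(1)$, and

$$\Gamma^2\le4\rho^2\kappa\beta^2\theta\,(1+X)+o(1)\le0.021\,(1+X).\tag{18}$$

Equations (17) and (18) give $\Gamma^2\le0.021(1.035+3\Gamma)$. So $\Gamma<0.19$ and $X<0.605$.

*Step 3: a lower bound.* Let $W=m_1^{-1}\int S\,UY\,d\mu$. Then $\|W\|_4\le L$ and $\|W\|_\infty\le\sqrt\eta$. By Lemma 2(a) and Eq. (12),

$$\big|L^{-4}\langle W,\varphi(Y)\rangle-1\big|\le m_1^{-1}\sqrt{2m_2\mathcal D}\le\Gamma/\beta .$$

Since $\operatorname{Re}c=1$ and $|c|=\beta$, it follows that

$$\operatorname{Re}\langle W,c\Psi/M\rangle\ge(1-\Gamma-X)L^4>0.2\,L^4 .\tag{19}$$

*Step 4: an upper bound.* By Eq. (13), the left side of Eq. (15) and the function $m_1W$ are obtained from $Y$ by the Fourier multipliers $f$ and $f'$. Lemma 1 and Plancherel's theorem give

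$$m_1\operatorname{Re}\langle W,c\Psi-e\rangle\le5\frac{m_2}{m_1}\|c\Psi-e\|_2^2 .$$

Here $\|\Psi\|_2\le M\sqrt\eta\,m^2$, $\|e\|_2=o(L^2)$ and $|\langle W,e\rangle|\le\sqrt\eta\,MR=o(L^4)$. Therefore

$$\operatorname{Re}\langle W,c\Psi/M\rangle\le10\rho^2\kappa\beta^2\theta\,m^4+o(L^4)<0.06\,L^4 .$$

This contradicts Eq. (19). ∎

**Attraction.** For solutions in the ball, $|\dot z_j|\le C(1+|\omega_j|)$. The functions $Y$ thus have a common modulus of continuity on $t\ge0$. If $Y\notin L^4(0,\infty)$, letting $t_*\to\infty$ would contradict Lemma 3. Hence $Y\in L^4(0,\infty)$, and by uniform continuity $Y\to0$. Equation (10) then gives $z\to0$.

**Stability.** Suppose that solutions with initial data tending to zero leave a fixed neighborhood of the origin. By Eq. (10) and the common modulus of continuity, their norms $\|Y\|_{L^4(0,\infty)}$ stay bounded away from zero. Each of these solutions tends to zero. We can therefore choose the times $t_*$ so large that $L$ stays bounded away from zero while $R\to0$. This contradicts Lemma 3, and the theorem is proved. ∎

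### F. The thermodynamic limit

For a probability distribution $g(d\omega)$ of frequencies, the mean field model is

$$\dot Z_\omega=\big(1+i\omega-(1+ib)|Z_\omega|^2\big)Z_\omega+K\Big[\int Z_{\omega'}(t-\tau)\,g(d\omega')-Z_\omega\Big].$$

We take histories that are bounded, measurable in $\omega$ and continuous in time, with the supremum norm.

The proof above applies with $B=0$, $u=1$, $\nu=g$ and $h=1$. Every walk has a single node, and maxima over $j$ become suprema over $\omega$. The common modulus of continuity of $Y$ is now $\int\min\{2\sqrt\eta,\,C(1+|\omega|)|t-t'|\}\,g(d\omega)$. This tends to zero with $|t-t'|$ for every $g$. For necessity, a zero of $f$ with $\operatorname{Re}\lambda>0$ gives the bounded growing mode $e^{\lambda t}/(\lambda+1-i\omega)$ of the rescaled equation.

We conclude that *for $K\ge1+200(1+b^2)$, any $g$ and any $\tau$, the origin is globally asymptotically stable if and only if the dispersion relation of Ref. [5],*

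$$Ke^{-\lambda\tau}\int\frac{g(d\omega)}{\lambda+K-1-i\omega}=1,$$

*has no root with $\operatorname{Re}\lambda>0$.*

### G. Failure at weaker coupling

A threshold is needed even in the undelayed, shear-free model of Refs. [2,3].

**Proposition 4.** *Let $N=9$, $A_{jk}=1/9$ and $\tau=b=0$. Give one oscillator the frequency $0$, and four oscillators each the frequencies $\pm K/\sqrt3$. For all $K$ slightly above $3/2$, the origin is exponentially stable and a phase locked state exists.*

*Proof.* Put $x=\lambda+K-1$. Then

$$1-\frac K9\sum_j\frac1{x-i\omega_j}=\frac{(x-K/3)^3}{x(x^2+K^2/3)} .$$

So $\lambda=-v$, with $v=2K/3-1>0$, is a triple eigenvalue. The other six eigenvalues have real part $1-K$. The origin is therefore stable.

Let $x_j=K-1+i(\Omega-\omega_j)$, and define $p_j$ by $p_j|x_j+p_j|^2=s$. For $s>0$, the amplitudes $\zeta_j=\sqrt s/(x_j+p_j)$ form a locked state if

$$H:=1-\frac K9\sum_j\frac1{x_j+p_j}=0 .$$

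Near $v=\Omega=s=0$ we can write $H=(v+i\Omega)^3H_1+sH_2$, with $H_1$ and $H_2$ smooth. At that point

$$H_1=2,\qquad H_2=\frac16\sum_j\frac1{x_j^2|x_j|^2}=\frac{16-4}{6}=2 .$$

Set $\Omega=v\hat\Omega$ and $s=v^3\hat s$. Then $H/v^3$ extends smoothly to $v=0$, where it equals $2[(1+i\hat\Omega)^3+\hat s]$. This vanishes at $\hat\Omega=\sqrt3$, $\hat s=8$, and its real Jacobian there is nonsingular. The implicit function theorem gives a locked state for every small $v>0$. ∎

Now take any $h\ge1$ and let $A_{jk}=(1-1/h)\delta_{jk}+1/(9h)$. This matrix has renewal bound $h$. At $\tau=0$ and coupling $hK$, Eq. (5) is exactly the system of Proposition 4. The conclusion of the theorem therefore fails at a coupling greater than $3h/2$.

So the right side of condition (8) cannot be replaced by $o(h)$ at $b=0$. By Proposition 1, it cannot be replaced by $o(b^2)$ at $h=2$.

## IV. Summary and discussion

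Above the threshold (8), the linear death regions of delay coupled oscillators describe the full nonlinear dynamics. Inside them and on their marginal boundaries, every solution decays. This holds for any frequencies and any delay, and for all-to-all coupling the threshold is uniform in $N$. Since Eq. (6) does not contain $b$, shear affects the threshold but not the death region above it. At weaker coupling the linear analysis can mislead: Propositions 1, 3 and 4 give persistent oscillations inside the linear death region.

Some questions remain open. The constant 200 has not been optimized, and for mean field coupling without shear we know only that the best threshold lies between $3/2$ and $201$. For the shear-free pair with $1<K<401$, we have excluded locked states from the death region but have not proved global attraction. Propositions 2 and 3 suggest that the true threshold there is $K=1$. For large sparse networks, it would be useful to know whether the inverse spectral gap can replace $h$.

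## Appendix: Stability of the phase locked solutions

In both cases we multiply the locked state by $1+w_j$ and linearize. The orbit is exponentially stable if all characteristic roots have negative real part, apart from one simple zero root due to phase rotation [15].

**Proposition 1.** Put $w_1\pm w_2=x+iy$. Then

$$\dot x=-2x+K[\pm x(t-\tau)-x],\qquad\dot y=-2bx+K[\pm y(t-\tau)-y].$$

The system is triangular. The equation $\lambda+2+K=\pm Ke^{-\lambda\tau}$ has no root with $\operatorname{Re}\lambda\ge0$. The equation $\lambda+K=\pm Ke^{-\lambda\tau}$ has only one such root, the simple root $\lambda=0$ for the upper sign.

**Proposition 3.** The combinations $w=w_1\pm\bar w_2$ obey

$$\dot w=-2r^2\operatorname{Re}w+(\sigma-i\delta)[\pm\bar w(t-\tfrac12)-w].$$

Separating real and imaginary parts gives the characteristic functions

$$\lambda^2+2(r^2+\sigma)\lambda+2r^2\sigma(1\pm e^{-\lambda/2})+K^2(1-e^{-\lambda}).$$

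Both tend to $G_0$ as $\alpha\to0$. As in Section II C, each has one simple real root near zero, and all its other roots lie in the open left half plane. For the lower sign that root is exactly $0$. For the upper sign the function equals $4r^2\sigma>0$ at $\lambda=0$, so the root is negative.
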